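\documentclass[11pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[lmargin=1.1in,rmargin=1.1in,tmargin=1in,bmargin=1in]{geometry}
\usepackage{hyperref}
\hypersetup{colorlinks=true,citecolor=black,urlcolor=black,linkcolor=black}

\newtheorem{theoremABC}{Theorem}
\renewcommand{\thetheoremABC}{\Alph{theoremABC}}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\bbi}{\mathbf{i}}
\newcommand{\bbj}{\mathbf{j}}
\newcommand{\bbk}{\mathbf{k}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\Sph}{\mathbb{S}}
\newcommand{\ep}{\epsilon}
\newcommand{\ee}{\mathrm{e}}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\NAT}{\natural}
\newcommand{\hS}{\widehat{\Sigma}}
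\newcommand{\coc}[2]{\langle #1\,|\,#2\rangle}
\DeclareMathOperator{\Real}{Re}
\DeclareMathOperator{\Ima}{Im}
\DeclareMathOperator{\pr}{pr}

\subjclass[2020]{Primary 57K18, 57K31; Secondary 53D12}
\keywords{Pillowcase, earring tangle, holonomy perturbation, traceless character variety, Lagrangian correspondence}

\begin{document}

\title{A normal form for the earring correspondence on the pillowcase}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Cazassus, Herald, Kirk and Kotelskiy proved that the perturbed traceless $SU(2)$ character variety of the earring tangle is a surface of genus three, and that restriction to the boundary is a Lagrangian immersion homotopic to a model built from a fold and four Dehn twists. We give a short elementary proof of their theorem and of its consequences for immersed curves. One first order calculation reduces the variety to a single equation in a 3-torus whose three angles can be read off from the boundary.
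\end{abstract}

\maketitle

\section{Introduction}

\subsection*{Overview}
The earring tangle is the product of four points with an interval in $S^2\times I$, with the earring of Kronheimer and Mrowka~\cite{KM} placed on one strand. Cazassus, Herald, Kirk and Kotelskiy~\cite{CHKK} perturb its traceless character variety along two curves, with a real parameter $s$. They determine the resulting space $\NAT_s$, and the homotopy class of the restriction map
\[
r=(r^0,r^1)\colon \NAT_s\to P\times P
\]
to the pillowcases of the outer and inner boundary spheres.

This article gives a simpler proof of their results. The idea is to use the angular position of the \emph{outer} point $r^0$ as a coordinate $\psi$, along with the pillowcase coordinates $(\gamma,\theta)$ of the \emph{inner} point $r^1$. In these coordinates $\NAT_s$ is the quotient, by a free involution, of the surface
\begin{equation}\label{eq:intro}
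\sin\theta\cos\psi-\sin\gamma\sin\psi+2s\cos\gamma\cos\theta+O(s^2)=0
\end{equation}
in the 3-torus. All three coordinates can be recovered from $r$, so $r$ is an immersion. Near a corner, \eqref{eq:intro} says that the inner point lies about $2s$ to one side of the line through the corner and the outer point. This keeps it off the corner, and it produces both the Dehn twists and the figure eight curves below.

\subsection*{Statement of results}
The pillowcase $P$ is the quotient of the flat torus $T=(\RR/2\pi\ZZ)^2$ by $\iota(\gamma,\theta)=(-\gamma,-\theta)$. Write $C$ for the four fixed points and for their images, the \emph{corners}. The surface $P^*=P\setminus C$ has the symplectic form $\omega=\dd\gamma\wedge\dd\theta$, and $(P^*)^-$ denotes $(P^*,-\omega)$. For $0<\delta<\pi/4$, let $U_\delta$ be the open $\delta$-neighborhood of the corners, and put $P^\delta=P\setminus U_\delta$. Points near a corner $(\gamma_*,\theta_*)$ are written $[\zeta]=[-\zeta]$, where
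\[
\zeta=(\gamma-\gamma_*)+i(\theta-\theta_*).
\]

Compactify $P^*$ by adding the circle of directions at each corner, and let $\Sigma$ be the double of this four-holed sphere. It is a closed orientable surface of genus three, divided by four circles into two copies $\Sigma_\pm$ of $P^*$. Let $\pr\colon\Sigma\to P$ be the projection, and put $u_0=(\pr,\pr)$ and $\Sigma^\delta=\pr^{-1}(P^\delta)$. The closure of $\Sigma\setminus\Sigma^\delta$ consists of four annuli, the \emph{necks}. Each has coordinates $(\tau,\varphi)\in[-\delta,\delta]\times\RR/\pi\ZZ$ in which $\pr(\tau,\varphi)=[\tau\ee^{i\varphi}]$ and $\pm\tau>0$ on $\Sigma_\pm$.

The model map $v_\delta=(v^0_\delta,v^1_\delta)\colon\Sigma\to P^*\times P^*$ of~\cite{CHKK} equals $u_0$ on $\Sigma^\delta$, and on each neck
\begin{equation}\label{eq:model}
v_\delta(\tau,\varphi)=\big([\ell(\tau)\ee^{i\varphi}],\ [\ell(\tau)\ee^{i(\varphi+\chi(\tau))}]\big).
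\end{equation}
Here $\ell\colon[-\delta,\delta]\to[\delta/2,\delta]$ is smooth, equals $|\tau|$ near the ends, and has its only critical point at $0$. The function $\chi$ is smooth and non-decreasing, equals $0$ near $-\delta$ and $\pi$ near $\delta$, and has $\chi'(0)>0$. Thus $v^1_\delta=v^0_\delta\circ D$, where $D(\tau,\varphi)=(\tau,\varphi+\chi(\tau))$ is the product of the Dehn twists along the four circles. Both components of \eqref{eq:model} pull $\omega$ back to $\ell\ell'\,\dd\tau\wedge\dd\varphi$, and $\ell',\chi'$ have no common zero, so $v_\delta$ is a Lagrangian immersion into $(P^*)^-\times P^*$.

\begin{theoremABC}\label{thmA}
There is an $\ep>0$ for which the following hold.
\begin{enumerate}
\item The spaces $\NAT_s$, $0<|s|<\ep$, are fibers of a smooth bundle over $(-\ep,\ep)$ whose fiber over $0$ is the genus three surface $\Sigma$. The restriction maps extend continuously to the total space, by $u_0$ over $0$.
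\item For $0<|s|<\ep$, the map $r$ takes values in $P^*\times P^*$ and is a Lagrangian immersion $\NAT_s\to(P^*)^-\times P^*$.
\item Let $u_s\colon\Sigma\to P\times P$ be the restriction map in a trivialization which is the identity over $0$. Fix $0<\delta<\pi/4$ and $\eta>0$. For all small $s>0$ there is a homotopy in $P^*\times P^*$ from $u_s$ to $v_\delta$ which moves the points of $\Sigma^\delta$ less than $\eta$ and keeps the necks in $U_{2\delta}\times U_{2\delta}$. For small $s<0$ the same holds with $D$ replaced by $D^{-1}$.
\end{enumerate}
\end{theoremABC}

The terms in the next statement are recalled in Section~\ref{sec:curves}.

\begin{theoremABC}\label{thmB}
Fix $0<\delta<\pi/4$. For all small $s>0$, every $\delta$-loop and every $\delta$-arc is composable with $r$. Up to a regular homotopy in $P^*$ which moves points by $O(s)$, composition with $r$ sends
\begin{itemize}
\item a $\delta$-loop to two copies of itself, and
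\item a $\delta$-arc to a figure eight curve supported near it.
\end{itemize}
The composite lies within $O(s)$ of the given curve, and its distance from the corners is bounded below. The range of $s$ and all these bounds are independent of the curve. For a fixed arc, no homotopy is needed once $s$ is small enough.
\end{theoremABC}

These are Theorems A and B of~\cite{CHKK}. Part (3) of Theorem~\ref{thmA} contains the precise form of their small homotopy, which is stated in \cite[Section~8]{CHKK} with $\eta=\delta/100$.

\subsection*{Some context/history}
Hedden, Herald and Kirk~\cite{HHK} found the figure eight curve for a trivial tangle with an earring. The proof of Theorem~\ref{thmA} in~\cite{CHKK} has several independent parts. Two separate arguments exclude the corners, one for each boundary sphere. The immersion and Lagrangian properties come from a general theorem on perturbed moduli spaces~\cite{CHK}. The homotopy class is deduced from the class in $H_2(P^*\times P^*)$, which is computed from tangle decompositions of the unknot and the Hopf link, using the gradings of their instanton homology. For arcs, that method gives only \emph{homology} figure eight curves, which may be disconnected.

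The closest later work is by Herald and Kirk~\cite{HK}. Using second order expansions in $s$, symmetries, and again~\cite{CHK}, they show that $r^0$ and $r^1$ have only fold singularities and that arcs go to connected figure eight curves. The connectedness in Theorem~\ref{thmB} is therefore due to them. We neither use nor reprove their description of the folds.

The new ingredient here is the coordinate $\psi$ and the resulting normal form, Proposition~\ref{prop:normal}. It replaces the two corner arguments, the general immersion theorem, and the whole homology calculation, and it needs only first derivatives in $s$. Several devices are borrowed. Gauge fixing up to an involution, and dividing by $s$ to get a smooth limit, come from~\cite{CHKK}. The two-relator presentation in Section~\ref{sec:tangle} and the first identity in \eqref{eq:words} appear in \cite[Section~2]{HK}. Our direct check of the Lagrangian condition uses a central extension in the manner of \v Severa~\cite[Section~3]{Severa}. The only input taken from earlier work is the list of Wirtinger relations of the diagram, which specifies the tangle and its perturbation curves.

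\subsection*{Organization}
Sections~\ref{sec:prelim} and~\ref{sec:tangle} give the definitions, and Section~\ref{sec:normal} derives the normal form. Theorem~\ref{thmA} is proved in Sections~\ref{sec:surface}--\ref{sec:homotopy}, and Theorem~\ref{thmB} in Section~\ref{sec:action}.

\section{Preliminaries}\label{sec:prelim}

\subsection{The pillowcase as a character variety}\label{sec:pillow}
We regard $SU(2)$ as the unit quaternions and write $\bar x$ for the inverse of a group element $x$. The traceless elements form the unit sphere $\Sph$ in the span of $\bbi,\bbj,\bbk$, on which conjugation acts by rotations. For $x,y\in\Sph$ we have $\bar x=-x$ and $xy=-x\cdot y+x\times y$. Quaternionic exponentials are written $\exp$, and complex ones $\ee^{i\psi}$.

The four-punctured sphere has fundamental group $\langle a,b,e,f\mid ba=ef\rangle$. A traceless representation is a triple $(b,e,f)\in\Sph^3$ for which $a=\bar bef$ is traceless. Since $\Real(\bar bef)=\det(b,e,f)$, this means that the triple is coplanar. It can then be rotated to a \emph{standard triple}
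\begin{equation}\label{eq:standard}
b=\exp(\theta\bbk)\bbi,\qquad e=\bbi,\qquad f=\exp(\gamma\bbk)\bbi,\qquad\text{for which}\quad a=\exp((\gamma+\theta)\bbk)\bbi .
\end{equation}
The points of $C$ give the four classes of collinear triples. If $(\gamma,\theta)\notin C$, the only nontrivial rotation taking \eqref{eq:standard} to a standard triple is conjugation by $\bbi$, which acts as $\iota$. So $P$ is the space of conjugacy classes $[b,e,f]$ of coplanar triples, as in~\cite{HHK}. A smooth family of such triples with classes in $P^*$ can locally be made standard by a smooth conjugation. Our coordinates agree with those of~\cite{CHKK}, where $a=\bbi$: a half turn exchanging $a$ and $e$ converts one normalization to the other.

The function
\[
z\colon T\to\CC,\qquad z(\gamma,\theta)=\sin\gamma+i\sin\theta,
\]
is odd, vanishes exactly on $C$, and is a local coordinate near each point of $C$. In particular, $\arg z$ modulo $\pi$ is a smooth function on $P^*$.

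\subsection{Loops, arcs and figure eight curves}\label{sec:curves}
A \emph{$\delta$-loop} is an immersed circle in $P^\delta$. A \emph{$\delta$-arc} is an immersed arc which leaves a corner along a radius of $U_\delta$, continues in $P^\delta$, and ends by following a radius into a corner. Such a curve $A$ is \emph{composable} with $r$ if it is transverse to $r^0$. The \emph{composite} is then the 1-manifold $\{(x,\sigma)\mid A(x)=r^0(\sigma)\}$, mapped to $P$ by $r^1(\sigma)$.

A $\delta$-arc $A$, parametrized by $[0,\pi]$ with constant speed near its ends, lifts and extends to an immersion $\widetilde A\colon\RR/2\pi\ZZ\to T$ with $\widetilde A(-x)=-\widetilde A(x)$. Let $\mathbf n(x)$ be its left unit normal. For small $|y|$, the map
\begin{equation}\label{eq:tube}
(x,y)\mapsto\widetilde A(x)+y\,\mathbf n(x)
\end{equation}
immerses an annulus in $T$, and sends only $(0,0)$ and $(\pi,0)$ into $C$. The quotient of this annulus by $(x,y)\mapsto(-x,-y)$ is a disk with two marked points, which serves as a tubular neighborhood of $A$ in $P$.

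\begin{definition}\label{def:eight}
A \emph{figure eight curve supported near $A$} is the image in $P^*$, under \eqref{eq:tube}, of the graph of a smooth function $y=y(x)$ with $y(0)<0<y(\pi)$.
\end{definition}

In the disk, such a curve is connected and transverse to the arcs $x=0$, $x=\pi$ and $x=\pm\pi/2$. It crosses the first two, which run from the marked points to the boundary, once each and with opposite signs. It crosses the third twice. So it is a figure eight curve, and in particular a homology figure eight curve, in the sense of \cite[Section~9]{CHKK}.

\section{The earring tangle}\label{sec:tangle}

We keep the labels of the diagram in \cite[Section~3]{CHKK}. The strands have meridians $a,b,e,f$ on the outer sphere and $d,c,g,f$ on the inner one. The earring has meridian $h$, the arc joining it to its strand has meridian $w$, and the perturbation curves have meridians $p,q$ and longitudes $\lambda_p=bh$, $\lambda_q=f\bar ah$. The Wirtinger relations for the fundamental group $\Pi$ of the complement are $[p,\lambda_p]=[q,\lambda_q]=1$,
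\begin{equation}\label{eq:wirtinger}
a=\bar bef,\qquad c=\bar q\bar pbpq,\qquad g=\bar qeq,\qquad d=\bar cgf,\qquad w=\bar mhm\bar h,
\end{equation}
where $m=\bar bpeqf$, and $d=\bar hawh$.

The last relation is redundant. Indeed, $\lambda_q=\bar e\lambda_p$, so the commutation relations give
\[
m=h\bar\lambda_p\,peqf=hp\bar\lambda_q\,qf=hpq\bar\lambda_qf .
\]
As $\bar\lambda_qf=\bar ha$, and $d=\bar q\bar pm$ by \eqref{eq:wirtinger}, we obtain
\begin{equation}\label{eq:words}
m=hpq\bar ha,\qquad \bar q\bar p=\bar ha\bar mh,\qquad d=\bar q\bar p\,m=\bar ha\,\bar mhm .
\end{equation}
Hence $\Pi=\langle b,e,f,h,p,q\mid[p,\lambda_p],[q,\lambda_q]\rangle$. We use the same letter for an element of $\Pi$ and its image under a representation.

\begin{definition}
The space $\NAT_s$ consists of the conjugacy classes of representations $\Pi\to SU(2)$ for which $a,b,e,f,h$ are traceless, $w=-1$, and
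\begin{equation}\label{eq:pert}
p=\exp(s\Ima\lambda_p),\qquad q=\exp(s\Ima\lambda_q).
\end{equation}
The restriction maps are $r^0=[b,e,f]$ and $r^1=[c,g,f]$.
\end{definition}

\section{Elimination of variables and the normal form}\label{sec:normal}

\subsection{Elimination of variables}
Equation \eqref{eq:pert} defines $p$ and $q$ in terms of $(b,e,f,h)$, and implies the two relations of $\Pi$. So every point of $\Sph^4$ determines a representation.

\begin{lemma}\label{lem:three}
Let $|s|<\pi/4$. A point of $\Sph^4$ represents an element of $\NAT_s$ if and only if
\[
\Real(a)=\Real(d)=\Real(hm)=0 .
\]
\end{lemma}

\begin{proof}
Assume $\Real(a)=0$. If $w=-1$, then $hm=-mh$ and $d=-\bar hah$, so both are traceless. Conversely, $\Real(hm)=0$ means that $hm=\bar mh$. Substituting $m=2\Real(m)-\bar m$ in \eqref{eq:words} then gives
\[
d=2\Real(m)\,\bar q\bar p-\bar ha\,\bar mh\bar m=2\Real(m)\,\bar q\bar p-\bar hah .
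\]
Both $p$ and $q$ make an angle less than $\pi/4$ with $1$, so $\Real(\bar q\bar p)>0$. Thus $\Real(d)=0$ forces $\bar m=-m$. Then $hm=-mh$, which says that $w=-1$.
\end{proof}

\subsection{The normal form}
Let $T^3=T\times\RR/2\pi\ZZ$, with the free involution $\hat\iota(\gamma,\theta,\psi)=(-\gamma,-\theta,\psi+\pi)$.

\begin{proposition}\label{prop:normal}
For small $\ep>0$ there are $\hat\iota$-invariant real functions $\kappa$ and $\varrho\geq0$ on $T^3\times(-\ep,\ep)$, with $\kappa$ and $\varrho^2$ smooth, which have the following properties. Put
\begin{equation}\label{eq:normal}
\hS_s=\big\{(\gamma,\theta,\psi)\in T^3\ \big|\ \Ima\big(z(\gamma,\theta)\,\ee^{-i\psi}\big)+s\kappa=0\big\}.
\end{equation}
\begin{enumerate}
\item At $s=0$ we have $\kappa=2\cos\gamma\cos\theta$ and $\varrho=|z|$.
\item For $s\neq0$ we have $\NAT_s=\hS_s/\hat\iota$, and
\[
r^1=[\gamma,\theta],\qquad r^0=[\gamma_0,\theta_0]\quad\text{with}\quad z(\gamma_0,\theta_0)=\varrho\,\ee^{i\psi}.
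\]
Both points lie in $P^*$.
\item Setting $r^0=r^1=[\gamma,\theta]$ on $\hS_0$ extends these maps continuously to the union of all the $\hS_s$. Each extension is smooth wherever its value lies in $P^*$.
\end{enumerate}
\end{proposition}

\begin{proof}
We solve the three equations of Lemma~\ref{lem:three} in turn.

\smallskip\noindent\emph{The equation $\Real(d)=0$.}
Change variables on $\Sph^4$ to
\[
(b',e,f',h')=(\bar pbp,\ e,\ qf\bar q,\ \bar php).
\]
Since $b'h'=\lambda_p$ and $\bar eb'h'=\lambda_q$, the new variables determine $p$ and $q$. So this change is a conjugation equivariant diffeomorphism. We have $(b',e,f')=q(c,g,f)\bar q$. Hence $\Real(d)=0$ says that $(b',e,f')$ is coplanar, and its class is then $r^1$. Conjugate so that it is the standard triple with parameters $(\gamma,\theta)$, and put $a'=\bar b'ef'=\exp((\gamma+\theta)\bbk)\bbi$. The remaining unknowns are $(\gamma,\theta,h')\in T\times\Sph$.

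\smallskip\noindent\emph{The equation $\Real(hm)=0$.}
At $s=0$ this reads $h'\cdot a'=0$, and cuts out transversely the 3-torus
\[
h'=\cos\nu\,\bbk a'+\sin\nu\,\bbk,\qquad (\gamma,\theta,\nu)\in T^3 .
\]
By compactness and the implicit function theorem, its solutions for small $s$ form a smoothly varying 3-torus with coordinates $(\gamma,\theta,\nu)$.

\smallskip\noindent\emph{The equation $\Real(a)=0$.}
On this torus we expand $b=pb'\bar p$ and $f=\bar qf'q$ to first order. For $x,n\in\Sph$, conjugation by $\exp(s\,x\times n)$ takes $x$ to $x+2s\big(n-(n\cdot x)x\big)+O(s^2)$. Now $p=\exp(s\,b'\times h')$ and $\bar q=\exp(s\Ima(f'a'h'))$, and at $s=0$ the element $a'h'=\cos\nu\,\bbk-\sin\nu\,\bbk a'$ is traceless. The components of $\bbk a'$ orthogonal to $b'$ and to $f'$ are $\cos\gamma\,\bbk b'$ and $\cos\theta\,\bbk f'$. Therefore
\begin{align*}
f&=f'+2s\,(\cos\nu\,\bbk-\sin\nu\cos\theta\,\bbk f')+O(s^2),\\
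b&=b'+2s\,(\sin\nu\,\bbk+\cos\nu\cos\gamma\,\bbk b')+O(s^2).
\end{align*}
Record the components of $f$ and $b$ orthogonal to $e=\bbi$ in two complex numbers:
\begin{equation}\label{eq:JK}
\begin{aligned}
J&=f\cdot\bbj+i\,(b\cdot\bbj)=z(\gamma,\theta)+2is\cos\gamma\cos\theta\,\ee^{i\nu}+O(s^2),\\
K&=f\cdot\bbk+i\,(b\cdot\bbk)=2s\,\ee^{i\nu}+O(s^2).
\end{aligned}
\end{equation}
The quotient $K/s$ extends smoothly across $s=0$ and is nowhere zero for small $s$. Define
\[
\psi=\arg(K/s).
\]
As $\psi=\nu$ at $s=0$, we may use $(\gamma,\theta,\psi)$ as coordinates on the torus for small $s$. Conjugation by $\bbi$ negates $\gamma,\theta,J,K$, so it acts as $\hat\iota$. Put
\[
\kappa=\Ima\Big(\frac{J-z}{s}\,\ee^{-i\psi}\Big),\qquad \varrho^2=|J|^2+|K|^2 .
\]
These functions are smooth and invariant, and \eqref{eq:JK} gives (1).

The equation $\Real(a)=\det(b,\bbi,f)=0$ says that $J$ and $K$ are linearly dependent over $\RR$. For $s\neq0$ this means $\Ima(J\ee^{-i\psi})=0$, which is the equation of $\hS_s$.

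\smallskip\noindent\emph{The restriction maps.}
On $\hS_s$, including $s=0$, both $J$ and $K$ are real multiples of $\ee^{i\psi}$. Rotations about $\bbi$ act on the pair $(J,K)$ by real rotation matrices, so one of them takes it to $(\varrho\,\ee^{i\psi},0)$. The triple $(b,e,f)$ is then standard, with $z(\gamma_0,\theta_0)=\varrho\,\ee^{i\psi}$. Before this rotation, the triple depends smoothly on $(\gamma,\theta,\psi,s)$ and equals $(b',e,f')$ at $s=0$. This gives (3).

Let $s\ne0$ be small. Then $\varrho\geq|K|>0$, so $r^0$ is not a corner. Over $C$ we have $z=0$ and $\kappa=\pm2+O(s)$, so the equation of $\hS_s$ has no solution there, and $r^1$ is not a corner. By Section~\ref{sec:pillow}, two points of $\hS_s$ are therefore conjugate exactly when they lie in one $\hat\iota$-orbit. So $\hS_s/\hat\iota\to\NAT_s$ is a continuous bijection from a compact space to a Hausdorff space, which proves (2).
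\end{proof}

\section{\texorpdfstring{The space $\NAT_s$ is an immersed surface of genus three}{The space is an immersed surface of genus three}}\label{sec:surface}

\begin{proposition}\label{prop:surface}
For small $\ep$, the spaces $\hS_s/\hat\iota$ form a smooth bundle over $(-\ep,\ep)$ with fiber $\Sigma$ over $0$. For $s\neq0$ the map $r\colon\NAT_s\to P^*\times P^*$ is an immersion.
\end{proposition}

\begin{proof}
On $\hS_0$ we have $z=t\,\ee^{i\psi}$ for a real $\hat\iota$-invariant function $t$. The defining function $\Ima(z\ee^{-i\psi})$ has $\psi$-derivative $-t$ there. Where $t=0$, it is a non-zero linear function of the local coordinate $z$. So $\hS_0$ is cut out transversely, and by compactness the $\hS_s/\hat\iota$ form a smooth bundle for small $s$. For $s\ne0$ this is the usual smooth structure on $\NAT_s$, since the standard triples form a local slice for conjugation away from $C$.

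Each of the sets $\pm t>0$ in $\hS_0/\hat\iota$ projects diffeomorphically onto $P^*$. Near a corner they are joined along $t=0$, in an annulus with coordinates $(t,\psi\bmod\pi)$. Hence $\hS_0/\hat\iota$ is the double $\Sigma$, with $\pr=[\gamma,\theta]$.

For $s\neq0$, the point $r^1$ determines $(\gamma,\theta)$ up to sign, and $\psi=\arg z(r^0)$ modulo $\pi$. So the embedding $\hS_s\subset T^3$ locally factors smoothly through $r$, and $r$ is an immersion.
\end{proof}

Together with Proposition~\ref{prop:normal}, this proves parts (1) and (2) of Theorem~\ref{thmA}, apart from the Lagrangian condition.

\section{The restriction map is Lagrangian}\label{sec:lagrangian}

\begin{proposition}\label{prop:lagrangian}
For $0<|s|<\ep$ we have $(r^0)^*\omega=(r^1)^*\omega$.
\end{proposition}

\begin{proof}
We work on $Y=\hS_s$, so that each element of $\Pi$ gives a smooth map $Y\to SU(2)$. For any two smooth maps $x,y\colon Y\to SU(2)$, define the 2-form $\coc xy=\Real(\bar x\,\dd x\wedge\dd y\,\bar y)$. The product rule gives
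\[
\coc{x_1}{x_2}+\coc{x_1x_2}{x_3}=\coc{x_1}{x_2x_3}+\coc{x_2}{x_3},
\]
and $\coc x{\bar x}=-\Real(\bar x\,\dd x\wedge\bar x\,\dd x)=0$. So, as in~\cite{Severa}, the pairs $(x,\alpha)$ with $\alpha\in\Omega^2(Y)$ form a group $G$ under
\[
(x,\alpha)(y,\beta)=(xy,\ \alpha+\beta+\coc xy).
\]
The inverse of $(x,\alpha)$ is $(\bar x,-\alpha)$, and the elements $(\pm1,\alpha)$ are central. Write $\hat x=(x,0)$. We need three facts.

\smallskip
(i) \emph{If $x$ is traceless, then conjugation by $(y,\beta)$ takes $\hat x$ to $(yx\bar y,0)$.}
For traceless $x$ we have $\coc xx=\coc x{\bar x}=0$, so $(x,\alpha)^2=(-1,2\alpha)$. Thus $\hat x$ is the only lift of $x$ with square $(-1,0)$, and this property is preserved by conjugation.

\smallskip
(ii) \emph{If $(b,e,f)$ is a coplanar triple of maps whose class is $F\colon Y\to P^*$, then}
\[
(\hat b^{-1}\hat e\hat f)^2=(-1,\,2F^*\omega).
\]
The claim is local, so by (i) we may take the triple to be standard. Then $\hat b^{-1}\hat e=(\exp(\theta\bbk),0)$ and $\coc{\exp(\theta\bbk)}{f}=\Real(\bbk\,\dd\theta\wedge\bbk\,\dd\gamma)=\dd\gamma\wedge\dd\theta$. So $\hat b^{-1}\hat e\hat f=(a,F^*\omega)$ with $a$ traceless.

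\smallskip
(iii) \emph{If $y=\exp(s\Ima x)$, then $\hat x$ and $\hat y$ commute.}
By continuity and pullback, it suffices to treat $x$ as the variable on $SU(2)\setminus\{\pm1\}$. Write $x=\exp(t_1n)$ and $y=\exp(t_2n)$, with $n\in\Sph$ and $t_2=s\sin t_1$. Then
\[
\bar x\,\dd x=n\,\dd t_1+\sin t_1\,\bar x\,\dd n,\qquad \dd y\,\bar y=n\,\dd t_2+\sin t_2\,\dd n\,\bar y .
\]
Since $\dd t_1\wedge\dd t_2=0$ and $\dd n$ is orthogonal to $1$ and $n$, we get $\coc xy=\sin t_1\sin t_2\Real(\bar y\bar x\,\dd n\wedge\dd n)$. The same calculation gives the same value for $\coc yx$.

\smallskip
By (iii), sending each generator $x\in\{b,e,f,h,p,q\}$ to $\hat x$ defines a homomorphism $\Pi\to G$. By (i), it sends $c$, $g$ and $\bar mhm$ to $\hat c$, $\hat g$ and $(-h,0)$. By (ii), it therefore sends $a^2$ and $d^2$ to the central elements $(-1,2(r^0)^*\omega)$ and $(-1,2(r^1)^*\omega)$. But $d=\bar ha\,\bar mhm$ in $\Pi$, so the image of $d$ is $(-1,0)$ times a conjugate of the image of $a$. The two squares are thus equal.
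\end{proof}

\section{\texorpdfstring{The homotopy class of $u_s$}{The homotopy class of the restriction map}}\label{sec:homotopy}

Two trivializations which are the identity over $0$ differ by an isotopy of $\Sigma$ that tends to the identity with $s$. So it suffices to prove Theorem~\ref{thmA}(3) for one of them. We choose one which preserves the direction of $r^0$ as seen from the corners.

\subsection{The restriction map on a neck}

\begin{lemma}\label{lem:neck}
Fix $0<\delta<\pi/4$. For small $|s|$ there is a trivialization in which $u^0_s=\pr$ on $\Sigma^\delta$ and, on each neck,
\begin{equation}\label{eq:neck}
u_s(\tau,\varphi)=\big([R\,\ee^{i\varphi}],\ [(\tau+sE)\,\ee^{i\varphi}]\big).
\end{equation}
Here $R(\tau,\varphi,s)\in[0,\delta]$ is continuous and equals $\delta$ exactly when $|\tau|=\delta$. The function $E(\tau,\varphi,s)\in\CC$ is smooth, and $\Ima E(0,\varphi,0)=-2$.
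\end{lemma}

\begin{proof}
We first pass from $z$ to the flat coordinate $\zeta$ at a corner $(\gamma_*,\theta_*)$. On the disk $|\zeta|<\pi/2$,
\[
z=L(\sin\Real\zeta+i\sin\Ima\zeta),\qquad\text{where}\quad L(x+iy)=x\cos\gamma_*+iy\cos\theta_* .
\]
The map $L$ is an isometric involution of determinant $\cos\gamma_*\cos\theta_*$. Since $\arcsin(x)/x$ is a smooth positive function of $x^2$, the point $z=t\,\ee^{i\psi}$, $t\in\RR$, has $\zeta=t\,W(t^2,\psi)$, where $W$ is smooth and nowhere zero and $W(0,\psi)=L\ee^{i\psi}$.

Wherever $r^0$ lies in this disk, define
\[
\varphi=\arg W(\varrho^2,\psi).
\]
This function is smooth on the family $\hS_s$, including $s=0$, and $\hat\iota$ adds $\pi$ to it. By Proposition~\ref{prop:normal}, $r^0=[R\,\ee^{i\varphi}]$ with $R=\varrho|W|$. On $\hS_0$ we have $\varrho^2=t^2$, so $\zeta=\tau\ee^{i\varphi}$ with $\tau=t|W|$. These are the neck coordinates of the introduction. The change from $(t,\psi)$ to $(\tau,\varphi)$ is a diffeomorphism, whose inverse is obtained in the same way from $\sin(x)/x$.

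Now consider the total space of the bundle of Proposition~\ref{prop:surface}. Along the fiber over $0$, and hence for small $|s|$, the map $(r^0,s)$ is a local diffeomorphism where $r^0\in P^{\delta/2}$, and $(\varphi,s)$ is a submersion where $r^0\in\overline U_\delta$. Lift $\partial_s$ to a vector field preserving $r^0$ on the open set $r^0\notin\overline U_{\delta/2}$, and to one preserving $\varphi$ on the open set $r^0\in U_\delta$. Patch the two by a partition of unity. On the overlap $\varphi\bmod\pi$ is a function of $r^0$, so the resulting flow preserves $r^0$ over $P^\delta$ and $\varphi$ over $U_\delta$. This flow is our trivialization, and $u_s^0$ has the stated form.

The map $u^1_s$ lifts to $(\gamma,\theta)\colon\hS_0\cong\hS_s\to T$. This lift is smooth in $s$, and on a neck it equals $\zeta=\tau\ee^{i\varphi}$ at $s=0$. So it equals $(\tau+sE)\ee^{i\varphi}$ with $E$ smooth, and $E$ has period $\pi$ in $\varphi$ by equivariance. At $\tau=0$ we have $\varrho^2=O(s)$, and so
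\[
\ee^{i\psi}=L\ee^{i\varphi}+O(s),\qquad z=sL(E\ee^{i\varphi})+O(s^2),\qquad \kappa=2\det L+O(s).
\]
The equation in \eqref{eq:normal} becomes $s\det L\,(\Ima E+2)=O(s^2)$, which gives $\Ima E(0,\varphi,0)=-2$.
\end{proof}

\subsection{\texorpdfstring{Proof of Theorem~\ref{thmA}(3)}{Proof of Theorem A(3)}}
Let $s>0$ be small, and use the trivialization of Lemma~\ref{lem:neck}. Choose a smooth function $\beta\colon\Sigma\to[0,1]$ which is $0$ on $\Sigma^\delta$ and $1$ where $|\tau|\le\delta/2$. The maps
\[
\sigma\mapsto u_{(1-x+x\beta(\sigma))s}(\sigma),\qquad 0\le x\le1,
\]
take values in $P^*\times P^*$, because the subscript is non-zero on the circles $\tau=0$. They converge uniformly to $u_0$ as $s\to0$. So for small $s$ this homotopy moves points less than $\eta$ and keeps the necks in $U_{2\delta}\times U_{2\delta}$.

The final map agrees with $v_\delta$ on $\Sigma^\delta$. On a neck it is
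\[
\big([R\,\ee^{i\varphi}],\ [\xi\,\ee^{i\varphi}]\big),\qquad \xi=-(\tau+s\beta E),
\]
with $R>0$ and $E$ evaluated at $(\tau,\varphi,\beta s)$. Choose $0<\tau_0\le\delta/2$ so that $\Ima E<0$ for $|\tau|\le\tau_0$ and all small $s$. Then, for small $s$, we have $\Ima\xi>0$ when $|\tau|\le\tau_0$ and $\Real\xi\neq0$ when $|\tau|\ge\tau_0$. So $\xi$ avoids the closed negative imaginary half-axis, and
\[
\xi=R_1\ee^{i\chi_1}\qquad\text{for continuous functions}\quad 0<R_1<2\delta,\quad -\tfrac\pi2<\chi_1<\tfrac{3\pi}2 .
\]
At $\tau=-\delta$ we have $\xi=\delta$ and $\chi_1=0$. At $\tau=\delta$ we have $\xi=-\delta$ and $\chi_1=\pi$. Thus $(R,R_1,\chi_1)$ agrees with $(\ell,\ell,\chi)$ on the boundary of the neck. Linear interpolation between these triples is a homotopy to \eqref{eq:model}, fixed on $\Sigma^\delta$, during which both radii stay in $(0,2\delta)$.

For $s<0$ the sign of $\Ima\xi$ is reversed, so the same argument ends at the model with $-\chi$ in place of $\chi$. This completes the proof of Theorem~\ref{thmA}.\qed

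\section{The action on immersed curves}\label{sec:action}

\begin{proof}[Proof of Theorem~\ref{thmB}]
Use the trivialization of Lemma~\ref{lem:neck}. On $\Sigma^\delta$, the map $u^0_s=\pr$ is the trivial double cover of $P^\delta$. On a neck it preserves the angle $\varphi$, so for $s\neq0$ it is transverse to each radius of $U_\delta$, and the preimage of that radius is a segment $\varphi=\mathrm{const}$ across the neck. Hence every $\delta$-loop or $\delta$-arc $A$ is composable, and the composite is $u^1_s\circ\widehat A$ for an immersed curve $\widehat A$ in $\Sigma$ which \emph{does not depend on $s$}. For a loop, $\widehat A$ consists of the lifts of $A$ to $\Sigma_+$ and $\Sigma_-$. For an arc it is one circle, made of the two lifts of the middle part of $A$ and two segments across necks.

For small $s$, the map $u^1_s$ is a local diffeomorphism on $\Sigma^\delta$, and $\partial_\tau(\tau+sE)\neq0$ on the necks. So the curves $u^1_{s'}\circ\widehat A$, $0<s'\le s$, form a regular homotopy in $P^*$. They all lie within $O(s)$ of $\pr\circ\widehat A$, since $u_s^1$ has a lift to $T$ which is smooth in $s$. The composite lies in the compact set $u_s^1(\Sigma)\subset P^*$. None of these bounds involves $A$.

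If $A$ is a loop, the regular homotopy extends to $s'=0$, where the curve is two copies of $A$.

If $A$ is an arc, then $\widehat A$ lifts to the closed curve in $\hS_0$ which lies over $\widetilde A(x)$ and on which $t$ has the sign of $\sin x$. So the composite lifts to a closed curve in $T$ which converges smoothly to $\widetilde A$ as $s\to0$. For $s$ small in terms of $A$, this lift is a graph $y=y(x)$ in the coordinates \eqref{eq:tube}. Near each of the two fixed points it is the curve $\tau\mapsto(\tau+sE)\ee^{i\varphi}$ with $\varphi$ constant. Since $\Ima(sE)<0$ near $\tau=0$, it passes to the right of the fixed point as $\tau$ increases. Finally, $\tau$ increases with $x$ at $x=0$ and decreases with $x$ at $x=\pi$. Therefore $y(0)<0<y(\pi)$, and the composite is a figure eight curve supported near $A$. The regular homotopy above gives the assertion for the remaining values of $s$.
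\end{proof}

\end{document}
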